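\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}

\title{Local systems on real line arrangements\\ and Schwarz's list}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an inequality of Melchior type for the first cohomology of rank one
local systems on complements of real line arrangements. It shows that a local
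system with non-trivial monodromy around every line has no first cohomology
unless at least four resonant points are triple points or belong to Schwarz's
list. In particular, the non-resonance condition ``the sum of the exponents at
a point of multiplicity $\mu$ is not an integer'' can be weakened to ``it is
neither $1$ nor $\mu-1$''. We also classify the complex arrangements with
non-trivial Milnor monodromy in which some line has at most two resonant
points. This answers a question of Yoshinaga.
\end{abstract}

\section{Introduction}

The cohomology of rank one local systems governs the Betti numbers of all
abelian coverings of the complement of a line arrangement, among them the
Milnor fiber. It is not known whether the first cohomology is determined by the
intersection lattice. In examples it is rarely non-zero, and one would like to
know which local data can support a non-zero class.

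The classical vanishing theorems \cite{cdo,lib} say that there must be
\emph{resonant} multiple points, at which the product of the monodromies is
$1$. For real arrangements, Yoshinaga \cite{yos,yos2} obtained finer conditions
from the chambers. He showed that $A_3$ is the only real arrangement with
non-trivial Milnor monodromy in which some line has at most two resonant
points, and asked whether this remains true over $\bC$. Xie and Yu \cite{xy}
described the twisted homology by the angles at resonant points. Recently Xie,
Yu and Zheng \cite{xyz} applied the Hodge index theorem to holomorphic
$1$-forms on a compactified Milnor fiber. They proved that the monodromy
eigenvalues have order at most $5$, and at most $4$ for real arrangements.
These criteria depend on the number, multiplicity and position of the resonant
points.

The aim of this paper is to show that, for real arrangements, the monodromies
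\emph{at} the resonant points matter as well. Apart from triple points, only
one family and finitely many sporadic types of resonant points can be
responsible for non-vanishing, and they are those whose hypergeometric functions
are algebraic. The proof combines the two approaches above. A holomorphic form
has few zeros on an exceptional curve, so many of its periods along the real
angles are non-zero. Euler's formula for $\bR\bP^2$, used in the spirit of
Melchior \cite{mel}, then produces points with only three non-zero periods.

In \S\ref{sec:pre} we collect the facts that we need. The main section is
\S\ref{sec:main}. We introduce \emph{live corners} in \S\ref{sec:corner} and
prove the basic inequality (Theorem \ref{thm:ineq}) in \S\ref{sec:cluster}.
The vanishing theorem (Theorem \ref{thm:main}) is deduced in
\S\ref{sec:vanish}. In \S\ref{sec:complex} we answer Yoshinaga's question: over
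$\bC$, the $A_3$-arrangement is replaced by exactly two infinite series
(Theorem \ref{thm:two}). Examples and conjectures are given in
\S\ref{sec:ex}. We do not settle the problem of combinatorial determination,
nor the conjecture on simplicial arrangements in \cite{yos}.

\section{Preliminaries}
\label{sec:pre}

\subsection{Local systems and Milnor fibers}

Let $\A$ be an arrangement of $n$ lines in $\bP^2_\bC$ with complement $M$.
We always assume that the lines are not all concurrent. We call $\A$
\emph{real} if all its lines are defined over $\bR$. A point $p$ lying on
$\mu_p\geq 3$ lines is a \emph{multiple point}.

A rank one local system $\cL_q$ on $M$ is given by its monodromies
$q=(q_H)_{H\in\A}$, which satisfy $\prod q_H=1$. Put
$$
\bT^\circ=\Bigl\{q\in(\bC^*)^{\A}\Bigm| \prod q_H=1,\ q_H\neq 1
\mbox{ for all }H\Bigr\}.
$$
A multiple point $p$ is \emph{resonant} if $\prod_{H\ni p}q_H=1$. Let $F$ be
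the Milnor fiber of the cone over $\A$. If $\lambda^n=1$, the monodromy
eigenspace $H^1(F)_\lambda$ is isomorphic to $H^1(M,\cL_q)$ with
$q=(\lambda,\dots,\lambda)$; see \cite{cs}.

\begin{theorem}[\cite{ara,bw}]
\label{thm:structure}
The set $\{q\mid H^1(M,\cL_q)\neq 0\}$ is a finite union of translates of
subtori by torsion points.
\end{theorem}

\subsection{Holomorphic forms on cyclic coverings}
\label{sec:forms}

Let $q\in\bT^\circ$ have finite order $N$. Write $q_H=e^{2\pi i\alpha_H}$ with
$0<\alpha_H<1$, and put $\alpha_p(q)=\sum_{H\ni p}\alpha_H$. Note that
$\alpha_p(q^{-1})=\mu_p-\alpha_p(q)$.

Let $X$ be the blow-up of $\bP^2$ at the multiple points, with exceptional
curves $E_p$. Let $Y_0\to X$ be the normalization of $X$ in the cyclic covering
of $M$ of degree $N$ defined by $q$. Its singularities are cyclic quotient
singularities. Let $Y$ be the minimal resolution and $\pi\colon Y\to X$ the
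induced map. Then $H^1(Y_0)=H^1(Y)$, with complex coefficients.

Let $\iota\colon M\to X$ be the inclusion. The sheaf $R^1\iota_*\cL_q$ is
supported on the curves $E_p$ with $p$ resonant. There it is the extension by
zero of a non-trivial rank one local system, so it has no global sections.
Therefore
\begin{equation}
\label{eq:eigen}
H^1(M,\cL_q)=H^1(X,\iota_*\cL_q)=H^1(Y)_q=\Omega_q\oplus
\overline{\Omega_{q^{-1}}}.
\end{equation}
Here $H^1(Y)_q$ is an eigenspace of the deck group, and $\Omega_q$ is the space
of holomorphic $1$-forms on $Y$ whose branches on $M$ are multiplied by $q_H$
around $H$.

Let $\omega\in\Omega_q$. A curve in $Y$ which maps onto a line of $\A$, or onto
a non-resonant $E_p$, is fixed pointwise by a deck transformation that acts
non-trivially on $\omega$. Hence $\omega$ restricts to zero on it. The same
holds for the curves contracted by $\pi$, which are rational. If $p$ is
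resonant, the restriction of $\omega$ is a multivalued form on $E_p$:
\begin{equation}
\label{eq:local}
\omega_p=P(z)\prod_{H\ni p}(z-z_H)^{\alpha_H-1}\,dz,\qquad
\deg P\leq\mu_p-\alpha_p(q)-2.
\end{equation}
Here $z$ is any coordinate on $E_p$ in which the directions $z_H$ of the lines
are finite. Regularity over the finite points says that $P$ is a polynomial,
and regularity over $z=\infty$ bounds its degree.

The next lemma is proved by the method of \cite{xyz}. For closely related
statements see \cite{yos,yos2,bdy,xie}.

\begin{lemma}
\label{lem:two}
If $0\neq\omega\in\Omega_q$, then each line $H\in\A$ contains at least two
resonant points $p$ with $\omega_p\neq 0$.
\end{lemma}

\begin{proof}
Suppose that there is at most one. Call it $o$; if there is none, let $o$ be a
general point of $H$. The strict transform $\widetilde\ell\subset X$ of a
general line through $o$ is linearly equivalent to
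$\widetilde H+\sum_{p\in H,\,p\neq o}E_p$. Hence the closed form
$i\omega\wedge\overline\omega$ has integral zero over $\pi^*\widetilde\ell$,
and $\omega$ restricts to zero on this curve.

Choose $H'\in\A$ with $o\notin H'$. Near a general point of $H'$ take
coordinates $(x,y)$ such that $H'=\{y=0\}$ and the lines through $o$ are
$x=\mathrm{const}$. On $Y$ we have coordinates $(x,w)$ with $w^e=y$, where
$e>1$ is the order of $q_{H'}$. Then $\omega=a(x,w)\,dx$. Since $\omega$ is
closed, $a$ does not depend on $w$. So $\omega$ is invariant under the local
monodromy, which contradicts $q_{H'}\neq 1$.
\end{proof}

\subsection{Schwarz's list}

Let $(q_1,\dots,q_\mu)$, $\mu\geq 3$, be complex numbers different from $1$
with product $1$. Suppose that they are roots of unity,
$q_r=e^{2\pi i\alpha_r}$, generating a group of order $N$. The tuple is
\emph{totally definite} if the fractional parts satisfy
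$$
\sum_{r=1}^\mu\langle j\alpha_r\rangle\in\{1,\mu-1\}
\quad\mbox{for all $j$ prime to $N$}.
$$
This is the classical criterion for the hypergeometric integrals
$\int\prod(z-z_r)^{\alpha_r-1}dz$ to have finite monodromy. It always holds for
$\mu=3$. The solutions were found by Schwarz \cite{sch} for $\mu=4$, and by
Sasaki \cite{sas} and Cohen--Wolfart \cite{cw} for $\mu\geq 5$.

\begin{theorem}[\cite{sch,sas,cw}]
\label{thm:schwarz}
Up to permutation and inversion, a totally definite tuple with $\mu\geq 4$ is
one of the following.
\begin{itemize}
\item[(a)] The dihedral tuples $(t,t,-t^{-1},-t^{-1})$.
\item[(b)] Finitely many tuples with $\mu=4$, all consisting of $120$th roots
of unity.
\item[(c)] $(\zeta,\zeta,\zeta,\zeta,\zeta^2)$ and
$(\zeta,\zeta,\zeta,\zeta,\zeta,\zeta)$, where $\zeta=e^{2\pi i/6}$.
\end{itemize}
\end{theorem}

For $\mu=4$ this form of the list is obtained as follows. The three local
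monodromies have eigenvalue ratios $q_1q_2$, $q_1q_3$ and $q_2q_3$. If the
projective monodromy group is dihedral, two of the ratios equal $-1$, which
gives (a). Otherwise all three have order at most $5$, and the identity
$q_1^2=(q_1q_2)(q_1q_3)/(q_2q_3)$ gives (b).

\begin{definition}
Let $q\in\bT^\circ$, not necessarily of finite order. A resonant point $p$ is a
\emph{Schwarz point} if $\mu_p=3$, or if $(q_H)_{H\ni p}$ is, up to permutation
and inversion, of the form (a) with any $t\in\bC^*$, or of the form (b) or (c).
\end{definition}

\section{An inequality of Melchior type}
\label{sec:main}

In \S\ref{sec:corner} and \S\ref{sec:cluster}, the arrangement $\A$ is real,
$q\in\bT^\circ$ has finite order $N$, and $H^1(M,\cL_q)\neq 0$.

\subsection{Live corners}
\label{sec:corner}

The lines divide $\bR\bP^2$ into vertices, edges and chambers. Each chamber is
a convex polygon with at least three edges. A \emph{corner} is a chamber
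together with one of its vertices. At a multiple point $p$, the directions
$z_H$ divide the circle $E_p(\bR)$ into $\mu_p$ arcs. Each arc corresponds to a
pair of opposite corners at $p$.

Let $B\subset Y_0$ be the preimage of the strict transforms of the lines and of
the non-resonant curves $E_p$. Every point of $B$ has a non-trivial stabilizer,
and $q$ is a faithful character of the deck group. Thus $H^*(B)_q=0$ and
$$
H^1(Y_0)_q=H^1(Y_0,B)_q.
$$
Consequently every path in $Y_0$ with endpoints in $B$ defines a linear form on
$H^1(M,\cL_q)$, its \emph{period}. For a lift of an arc of a resonant $E_p$,
the period of the class $\omega+\overline\eta$ in (\ref{eq:eigen}) is the
integral of $\omega_p+\overline{\eta_p}$. Indeed, on the preimage of $E_p$
integration defines a relative class in the $q$-eigenspace, and such a lift of
the absolute class is unique.

\begin{definition}
An arc of a resonant $E_p$ is \emph{live} if the period of one, and hence of
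any, of its lifts is a non-zero linear form. The two corresponding corners are
also called live. All other arcs and corners are \emph{dead}. Let $\nu_p$ be
the number of live arcs at $p$. The vertex $p$ is \emph{active} if $\nu_p>0$.
\end{definition}

\begin{lemma}
\label{lem:corner}
Let $j$ be prime to $N$.
\begin{itemize}
\item[(i)] No chamber has exactly one live corner.
\item[(ii)] The characters $q$ and $q^j$ have the same live corners.
\item[(iii)] If $p$ is resonant, $\omega\in\Omega_{q^j}$ and $\omega_p\neq 0$,
then $\nu_p\geq\alpha_p(q^j)+2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The closure of a chamber in $X(\bR)$ is a disc, bounded by its edges and by
the arcs of its corners at multiple points. The interior lifts to $Y_0$. The
lift extends continuously to the boundary, because $Y_0\to X$ is finite. The
lifted boundary is null-homotopic, and it lies in $B$ except along the arcs at
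resonant points. Hence the periods of these arcs add up to zero.

(ii) The pair $(Y_0,B)$ is the same for $q$ and $q^j$. The two eigenspaces are
Galois conjugate, and evaluation on a path is defined over $\bQ$.

(iii) By (ii) we may assume $j=1$. Use a real coordinate $z$ in
(\ref{eq:local}), with $\infty$ in a live arc if there is one. For each bounded
dead arc $I$ we have
$$
\int_IP(z)\prod_{H\ni p}|z-z_H|^{\alpha_H-1}\,dz=0.
$$
So the real and the imaginary part of $P$ both have a zero in the interior of
$I$. One of them is a non-zero polynomial. Thus there are at most
$\mu_p-\alpha_p(q)-2$ bounded dead arcs. This is less than the number
$\mu_p-1$ of bounded arcs, so a live arc exists. Then all dead arcs are
bounded, and the inequality follows.
\end{proof}

\begin{corollary}
\label{cor:active}
Each line contains at least two active points. Each active point has
$\nu_p\geq 3$, and it is a Schwarz point if $\nu_p=3$.
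\end{corollary}

\begin{proof}
The first assertion follows from (\ref{eq:eigen}), Lemma \ref{lem:two} and
Lemma \ref{lem:corner} (iii). Let $p$ be active and let $j$ be prime to $N$. By
Lemma \ref{lem:corner} (ii) and (\ref{eq:eigen}), some $\omega$ in
$\Omega_{q^j}$ or in $\Omega_{q^{-j}}$ has $\omega_p\neq 0$. Hence
$$
\nu_p\geq 2+\min\{\alpha_p(q^j),\ \mu_p-\alpha_p(q^j)\}\geq 3.
$$
If $\nu_p=3$, the minimum equals $1$ for every $j$. Then $(q_H)_{H\ni p}$ is
totally definite, and Theorem \ref{thm:schwarz} applies.
\end{proof}

\subsection{Clusters and Euler's formula}
\label{sec:cluster}

\begin{theorem}
\label{thm:ineq}
We have
$$
\sum_{p\ \mathrm{active}}(4-\nu_p)\geq 4.
$$
\end{theorem}

\begin{proof}
At an active point $p$, the $2\nu_p$ live corners divide the half-edges into
$2\nu_p$ groups of consecutive half-edges. Cut the graph of $\A$ at each active
point $p$, replacing $p$ by one new vertex for each group. We call the new
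vertices \emph{terminals}, and the connected components of the new graph
\emph{clusters}. Live corners come in opposite pairs, so the half-edges at a
terminal lie on distinct lines.

Let $k(K)$ be the number of terminals of a cluster $K$, and $c(C)$ the number
of live corners of a chamber $C$. We call $C$ live if $c(C)>0$, and dead
otherwise. The live corners cut the boundary of a live chamber into $c(C)$
paths, which we call \emph{sides}. Each side lies in one cluster. Every
terminal is flanked by two live corners and every side has two ends, so $K$
carries exactly $k(K)$ sides. A side is \emph{long} if it has at least two
edges. The proof has three steps.

\medskip
(1) \emph{Euler's formula.} Let $s$ be the number of clusters and $f$ the
number of live chambers. The boundary of a dead chamber is a cycle in a
cluster. Attaching all dead chambers, we get a complex with $s$ components and
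Euler characteristic
$$
\chi(\bR\bP^2)+\sum_p(2\nu_p-1)-f,
$$
where $p$ runs over the active points. This complex has no non-zero rational
$2$-cycle, since $\bR\bP^2$ has none. So its Euler characteristic is at most
$s$, that is, $s+f\geq 1+\sum_p(2\nu_p-1)$. As
$\sum_Kk(K)=\sum_Cc(C)=2\sum_p\nu_p$, we obtain
\begin{equation}
\label{eq:euler}
\sum_K\Bigl(1-\frac38k(K)\Bigr)+\sum_{C\ \mathrm{live}}
\Bigl(1-\frac12c(C)\Bigr)\ \geq\ 1-\frac14\sum_p(4-\nu_p).
\end{equation}
It suffices to prove that the left-hand side is not positive.

\medskip
(2) \emph{Small clusters.} We claim that $k(K)\geq 2$, and that a cluster with
$k(K)=2$ has no long side, while a cluster with $k(K)=3$ has at most one.

By Corollary \ref{cor:active}, the active points divide each line into segments
with distinct endpoints. A cluster is a union of such segments, so
$k(K)\geq 2$. Two segments cannot join the same two terminals, because they
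would lie on the same line. If $K$ contains a vertex which is not active, two
segments on different lines cross there. Their four endpoints are distinct, so
$k(K)\geq 4$. Therefore a cluster with $k(K)\leq 3$ is a single edge, a path of
two edges, or a cycle of three edges.

A long side passes through a dead corner between two edges of its cluster. A
single edge has no such corner, and a path of two edges has exactly one. Now
let $K$ be a cycle of three edges. They lie on three distinct lines. Let $p$ be
one of its vertices, and take a third line of $\A$ through $p$. This line meets
the cycle only at $p$. It does not separate the two half-edges of $K$ at $p$,
since they are consecutive. After a small displacement it is disjoint from the
cycle. Hence $K$ bounds an ordinary triangle in an affine plane. No line of
$\A$ crosses an edge, so this triangle is a chamber. The three dead corners
between edges of $K$ are its corners. Thus it is a dead chamber, and $K$ has no
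long side. This proves the claim.

\medskip
(3) \emph{Redistribution.} We share the quantity $1-\frac38k(K)$ among the
sides of $K$ as follows.
\begin{itemize}
\item If $k(K)=2$, each side receives $\frac18$.
\item If $k(K)=3$, one side receives $-\frac18$ and the others receive $0$. We
choose the long side if there is one.
\item If $k(K)\geq 4$, each side receives $\frac1{k(K)}-\frac38\leq-\frac18$.
\end{itemize}
Every side receives at most $\frac18$, and by (2) every long side receives at
most $-\frac18$. Let $w(C)$ be the sum of $1-\frac12c(C)$ and of the amounts
received by the sides of $C$. The left-hand side of (\ref{eq:euler}) equals
$\sum_{C\ \mathrm{live}}w(C)$.

By Lemma \ref{lem:corner} (i), a live chamber has $c(C)\geq 2$. If
$c(C)\geq 3$, then $w(C)\leq 1-\frac38c(C)<0$. If $c(C)=2$, one of the two
sides is long, because $C$ has at least three edges. Then
$w(C)\leq\frac18-\frac18=0$. This completes the proof.
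\end{proof}

\subsection{Vanishing}
\label{sec:vanish}

\begin{theorem}
\label{thm:main}
Let $\A$ be real and $q\in\bT^\circ$. If $q$ has at most three Schwarz points,
then $H^1(M,\cL_q)=0$.
\end{theorem}

\begin{proof}
Let $V=\{q\in\bT^\circ\mid H^1(M,\cL_q)\neq 0\}$, and let $S\subset\bT^\circ$
be the set of characters with at least four Schwarz points. If $q\in V$ has
finite order, Theorem \ref{thm:ineq} and Corollary \ref{cor:active} give at
least four points with $\nu_p=3$, so $q\in S$. By Theorem
\ref{thm:structure}, the characters of finite order are Zariski dense in $V$.
Since $S$ is Zariski closed in $\bT^\circ$, we have $V\subset S$.
\end{proof}

No assumption is made on the number or position of the other resonant points.
We record three special cases, all for real $\A$.

\begin{corollary}
Let $q_H=e^{2\pi i\alpha_H}$ with $0<\alpha_H<1$ and $\sum\alpha_H\in\bZ$.
Suppose that
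$$
\sum_{H\ni p}\alpha_H\notin\{1,\mu_p-1\}
$$
for all but at most three multiple points $p$. Then $H^1(M,\cL_q)=0$.
\end{corollary}

\begin{proof}
At a Schwarz point of a unitary character the sum is $1$ or $\mu_p-1$.
\end{proof}

\begin{corollary}
Suppose that $q\in\bT^\circ$ has finite order prime to $30$ and that
$H^1(M,\cL_q)\neq 0$. Then there are at least four resonant triple points.
\end{corollary}

\begin{proof}
A tuple of type (a) generates a group containing $-1$. The tuples (b) and (c)
consist of non-trivial $120$th roots of unity.
\end{proof}

\begin{corollary}
Suppose that $H^1(F)_\lambda\neq 0$, where $\lambda$ has order $k>1$. Then
$k=3$ or $4$, and $\A$ has at least four points of multiplicity exactly $k$.
\end{corollary}

\begin{proof}
If all monodromies equal $\lambda$, a Schwarz point has
$\mu_p=k\in\{3,4,6\}$. The order $6$ is excluded by \cite{xyz}.
\end{proof}

\subsection{Complex arrangements with two resonant points on a line}
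\label{sec:complex}

We now drop the assumption that $\A$ is real.

\begin{theorem}
\label{thm:two}
Let $\lambda$ have order $k>1$. The following are equivalent.
\begin{itemize}
\item[(i)] $H^1(F)_\lambda\neq 0$, and some line of $\A$ contains at most two
multiple points whose multiplicity is divisible by $k$.
\item[(ii)] $k=3$ and, in suitable coordinates, $\A$ consists of the lines in
the zero set of
$$
z\,(x^m-y^m)(x^m-z^m)(y^m-z^m)(x^m-az^m)(y^m-az^m)
$$
for some $m\equiv 1\pmod 3$ and $a\in\bC\setminus\{1\}$.
\end{itemize}
\end{theorem}

For $a=0$ this is the full monomial arrangement of $3m+3$ lines, whose
monodromy was computed by Dimca \cite{dim}. For $a\neq 0$ it has $5m+1$ lines.
Both series begin with $A_3$ at $m=1$.

\begin{proof}
Assume (ii). The identity
$$
(x^m-z^m)(y^m-az^m)-(x^m-az^m)(y^m-z^m)=(1-a)\,z^m(x^m-y^m)
$$
defines a dominant map from $M$ to $\bP^1$ minus three points. Every line of
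$\A$ occurs in one of the three fibers, with multiplicity $1$ or $m$. Hence the
local system with monodromy $\lambda$ at the three punctures pulls back to
$\cL_{(\lambda,\dots,\lambda)}$. Its first cohomology is one-dimensional, and
it injects, because the image of $\pi_1(M)$ has finite index. The line $z=0$
has only two multiple points. This proves (i).

Assume (i). We proceed in three steps.

\medskip
(1) \emph{A coloring.} We use a variant of the reduction modulo a prime in
\cite{ps}. By \cite{xyz} we have $k\leq 5$, so $k$ is a power of a prime
$\ell$. Let $R$ be the localization of $\bZ[\lambda]$ at $(1-\lambda)$, a
discrete valuation ring with residue field $\bF_\ell$. Let every meridian act
on $R$ by $\lambda$. The module $Z$ of $1$-cocycles $\pi_1(M)\to R$ is free of
rank $1+\dim H^1(F)_\lambda\geq 2$, and $Z\otimes\bF_\ell$ embeds in
$\operatorname{Hom}(\pi_1(M),\bF_\ell)$. So there is $u\in Z$ whose reduction
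is not constant on the meridians. Its value $c_H\in\bF_\ell$ on a meridian of
$H$ is the \emph{color} of $H$.

At an intersection point of multiplicity $\mu$, choose local meridians
$\gamma_1,\dots,\gamma_\mu$ whose product $\gamma$ commutes with each of them.
The cocycle condition gives
$$
(\lambda^\mu-1)\,u(\gamma_r)=(\lambda-1)\,u(\gamma).
$$
If $\mu=2$, the commutation of $\gamma_1$ and $\gamma_2$ gives
$u(\gamma_1)=u(\gamma_2)$. Thus the colors obey the following rule.
\begin{itemize}
\item[$(*)$] At a resonant multiple point the colors add up to zero. At any
other intersection point they are all equal.
\end{itemize}
Subtracting a constant preserves $(*)$. So we may assume that the line in (i)
has color $0$.

\medskip
(2) \emph{The order is $3$.} Put this line at infinity. By Lemma \ref{lem:two}
it has exactly two resonant points, which we take to be the vertical and the
horizontal direction. By $(*)$, all oblique lines have color $0$.

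By $(*)$, no intersection point lies on exactly one line of non-zero color.
There is a line of non-zero color, say a vertical one. It meets every
horizontal line, so all horizontal lines have non-zero color. In turn, so do
all vertical lines. Let $P,Q\subset\bC$ be the sets of coordinates of the
vertical and of the horizontal lines; each has at least two elements. For the
same reason, every oblique line is the graph of an affine map which takes $P$
bijectively onto $Q$. Corresponding lines have opposite colors.

There is an oblique line, since otherwise a vertical line would violate Lemma
\ref{lem:two}. Choose coordinates so that this line is $y=x$ and the centroid
of $P=Q$ is $0$. Then every oblique line has the form $y=gx$ with $gP=P$. For
$0\neq x\in P$, the point $(x,x)$ is therefore a triple point. Its colors are
not all equal, so it is resonant. Hence $k=3$.

\medskip
(3) \emph{The equations.} Write $P=P_+\sqcup P_-$ according to the color
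$\pm1$ of the vertical line. At the vertical point at infinity we have
$$
|P_+|+|P_-|+1\equiv 0,\qquad |P_+|-|P_-|\equiv 0\pmod 3.
$$
Hence $|P_+|\equiv|P_-|\equiv 1\pmod 3$. Let $\Gamma$ be the set of slopes of
the oblique lines. Each $g\in\Gamma$ preserves $P_+$ and $P_-$. If $x$ and $y$
belong to the same part, the vertical and the horizontal line through $(x,y)$
have different colors. So this point is not a double point, and $y=gx$ for some
$g\in\Gamma$.

After scaling and possibly exchanging the two parts, we may assume $1\in P_+$.
Then $P_+=\Gamma$ is closed under multiplication. It is thus the group of $m$th
roots of unity, with $m\equiv 1\pmod 3$. The set $P_-$ is a single orbit of
$\Gamma$, that is, $P_-=\{x\mid x^m=a\}$ with $a\neq 1$. This is (ii).
\end{proof}

\begin{corollary}
Let $\A$ be a complex arrangement outside the two series of Theorem
\ref{thm:two}. If $H^1(F)_\lambda\neq 0$ for some $\lambda$ of order $k>1$,
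then every line contains at least three multiple points whose multiplicity is
divisible by $k$.
\end{corollary}

\section{Examples and Conjectures}
\label{sec:ex}

\subsection{Sharpness}

\begin{example}
The $A_3$-arrangement has exactly four multiple points, all of them triple, and
$H^1(F)_\lambda\neq 0$ for $\lambda=e^{2\pi i/3}$. So equality holds in Theorem
\ref{thm:ineq}, and the number three in Theorem \ref{thm:main} cannot be
increased.
\end{example}

\begin{example}
The $B_3$-arrangement is the union of the members $x^2(y^2-z^2)$,
$y^2(z^2-x^2)$ and $z^2(x^2-y^2)$ of a pencil. Put $\alpha_H=2/3$ on the
coordinate lines and $\alpha_H=1/3$ on the other six. The pull-back of
$(t(t-1))^{-2/3}dt$ under the pencil lies in $\Omega_q$ and is non-zero on all
seven exceptional curves. The three quadruple points have $\alpha_p(q)=2$, and
hence $\nu_p=4$. The four triple points have $\nu_p=3$. Again equality holds in
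Theorem \ref{thm:ineq}.
\end{example}

\begin{example}
\label{ex:hesse}
The Hesse arrangement has $12$ lines, and its multiple points are $9$ quadruple
points. It consists of four reduced members of a pencil of cubics, so
$H^1(F)_{-1}\neq 0$. But the character $(-1,\dots,-1)$ has no Schwarz point.
Thus Theorem \ref{thm:main} does not extend to all complex arrangements.
\end{example}

\subsection{Conjectures}

We know no real example in which all Schwarz points have multiplicity at least
four, and no complex counterexample to Theorem \ref{thm:main} other than the
Hesse arrangement. This suggests the following statement, which we have not
been able to prove.

\begin{conjecture}
Let $\A$ be a complex arrangement other than the Hesse arrangement, and let
$q\in\bT^\circ$. If $H^1(M,\cL_q)\neq 0$, then there is a resonant triple
point.
\end{conjecture}

It would imply that, apart from the Hesse arrangement, only cube roots of unity
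occur as monodromy eigenvalues on $H^1(F)$.

\end{document}
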